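\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\dP}{\mathrm{d}_\Psi}
\newcommand{\Om}{\Omega^1_{\mathrm{d}}}
\newcommand{\ox}{\otimes}
\newcommand{\pairing}[2]{\langle #1\mathbin{|}#2\rangle}
\newcommand{\nablar}{\overrightarrow{\nabla}}
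\newcommand{\nablal}{\overleftarrow{\nabla}}
\newcommand{\alphar}{\overrightarrow{\alpha}}

\title{A short proof of the Levi-Civita theorem\\ for centred Hermitian calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Flamant, Mesland and Rennie \cite{FMR} that a centred Hermitian differential calculus has exactly one Hermitian torsion-free $\sigma$-$\dagger$-bimodule connection, and we recover their explicit formula for it. The connection is built from a Lie derivative and is torsion-free by inspection. One calculation gives metric compatibility on central forms, and one vanishing lemma gives both uniqueness and the bimodule property. The central generating pairs of the original proof are not needed, and an example shows that they do not always exist.
\end{abstract}

\section{Introduction}

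Several versions of the fundamental theorem of Riemannian geometry are known for a bimodule $\Om$ of one-forms over a noncommutative algebra $\A$. For bilinear metrics, Bhowmick, Goswami and Mukhopadhyay \cite{BGM} invert a symmetrisation operator on three-tensors, and Bhowmick, Goswami and Landi \cite{BGL} use a Koszul formula. Both papers assume that $\Om\cong\cZ(\Om)\ox_{\cZ(\A)}\A$, where $\cZ$ denotes the centre. For Hermitian metrics, Mesland and Rennie \cite{MR} work under analytic hypotheses, and Arnlind and Hildebrandsson \cite{AH} give existence criteria for derivation based calculi.

Our subject is the existence and uniqueness theorem of Flamant, Mesland and Rennie \cite[Theorem 4.24]{FMR}. It is purely algebraic, allows indefinite Hermitian inner products, and replaces the tensor product hypothesis by the weaker requirement that $\Om$ be generated by its centre.

The proof in \cite{FMR} starts from a $\dagger$-invariant pair of central generating sequences. These give an Hermitian bimodule connection, which is corrected by a three-tensor. Each of the three required properties is then checked by its own calculation with two projections on three-tensors. For uniqueness, the calculus is dualised to a Lie algebra of derivations, and connections, reality, metric compatibility and torsion are all transferred to vector fields, where a theorem of Arnlind and Wilson \cite{AW} applies. A second route to uniqueness, through \cite[Theorem 5.14]{MR}, is indicated in \cite[Remark 4.22]{FMR}.

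We start instead from the classical fact that the antisymmetric part of $\nabla\omega$ is given by the exterior derivative of $\omega$, while the symmetric part is half the Lie derivative of the metric along $\omega^\sharp$; see \cite[Chapter 2]{Petersen} or \cite[Section 2]{EM}. Suitably written, this formula makes sense for every one-form, central or not, so there is nothing to invert and nothing to extend from the centre. It has the right torsion by construction, and we need only check metric compatibility on central forms. Compatibility with $\dagger$ and with the left module structure then follows from the same lemma that gives uniqueness. Vector fields do not appear, and three-tensors enter only when we match our formula with that of \cite{FMR}. The one result we quote is the existence of the canonical flip \cite{Skeide}, which is needed to state the theorem.

The argument also closes a gap. The central generating pairs supplied by \cite[Lemma A.9]{FMR} need not exist, as Example \ref{eg:no-pairs} shows. We use pairs with only one central member, which always exist, so the theorem does hold in its stated generality. Statement numbers in \cite{FMR}, and this comment, refer to the arXiv version.

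Several ingredients are borrowed. Testing metric compatibility on the centre, and most of Lemma \ref{lem:central}, come from \cite{BGM,BGL}; in the setting of \cite{BGL} the bimodule property is deduced from the Koszul formula. Lemma \ref{lem:vanishing} is the classical uniqueness argument, a version of which appears for centred bimodules in \cite{BGM}. The symmetrisation of a dual basis in Lemma \ref{lem:frame} adapts \cite[Proposition 4.23]{FMR}. A Koszul formula expressed through forms alone, starting from different data, is studied in \cite{MW}.

Section \ref{sec:background} contains the definitions and Section \ref{sec:central} three elementary lemmas. The theorem is proved in Section \ref{sec:LC}. Appendix \ref{sec:example} contains the example, which plays no part in the proof. Throughout, $\A$ is a complex $*$-algebra with unit.

\section{Background}
\label{sec:background}

The definitions and signs in this section are those of \cite{FMR}.

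\subsection{Modules of differential forms}

\begin{definition}
A \emph{first order differential structure} on $\A$ consists of an $\A$-bimodule $\Om$, an antilinear involution $\dagger$ of $\Om$ with $(a\omega b)^\dagger=b^*\omega^\dagger a^*$, and a derivation $\dee:\A\to\Om$ with $\dee(a^*)=-(\dee a)^\dagger$, such that the forms $a\,\dee b$ span $\Om$. It is \emph{Hermitian} if $\Om$ is finitely generated and projective as a right module and has an $\A$-valued sesquilinear form with
\[
\pairing{\omega}{\eta a}=\pairing{\omega}{\eta}a,\qquad
\pairing{\omega}{\eta}^*=\pairing{\eta}{\omega},\qquad
\pairing{a\omega}{\eta}=\pairing{\omega}{a^*\eta},
\]
which is \emph{strongly non-degenerate}: each right linear map $\Om\to\A$ equals $\pairing{\omega^\dagger}{\cdot}$ for exactly one $\omega$.
\end{definition}

Let $T^k_\dee$ be the $k$-th tensor power of $\Om$ over $\A$, and put $(\omega\ox\eta)^\dagger=\eta^\dagger\ox\omega^\dagger$. We write
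\[
\omega\cdot\eta:=\pairing{\omega^\dagger}{\eta}.
\]
The axioms make $\omega\ox\eta\mapsto\omega\cdot\eta$ a bimodule map $T^2_\dee\to\A$; it is $-g$ in the notation of \cite{FMR}. The dot will also denote contraction of adjacent factors in longer tensors, so that
\[
\omega\cdot(\eta\ox\rho)=(\omega\cdot\eta)\rho,\qquad
(T\ox\rho)\cdot\omega=T(\rho\cdot\omega)\quad\text{for }T\in T^k_\dee.
\]
For $T\in T^2_\dee$ the expression $\omega\cdot T\cdot\eta$ is unambiguous, and we have
\begin{equation}
\label{eq:dagger}
(\omega\cdot\eta)^*=\eta^\dagger\cdot\omega^\dagger,\qquad
(\omega\cdot T)^\dagger=T^\dagger\cdot\omega^\dagger.
\end{equation}
For $W\in T^3_\dee$, the map $\omega\mapsto W\cdot\omega$ is denoted $\alphar(W)$.

\subsection{Centred Hermitian calculi}

A one-form $x$ is \emph{central} if $ax=xa$ for all $a\in\A$. The central forms make up a $\dagger$-invariant subspace $\cZ(\Om)$, and $\Om$ is \emph{centred} if it is spanned by the forms $xa$ with $x$ central. \emph{The letters $x,y,z$ always denote central one-forms.}

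If $\Om$ is centred, there is a unique bimodule map $\sigma:T^2_\dee\to T^2_\dee$ with $\sigma(x\ox y)=y\ox x$ for all central $x,y$ \cite[Theorem 6.10]{Skeide}. Evaluating on the spanning tensors $x\ox ya$ shows that $\sigma^2=1$, that $\sigma$ commutes with $\dagger$, and that $\sigma(\omega\ox\eta)=\eta\ox\omega$ as soon as one factor is central. Put $\Psi=\frac12(1+\sigma)$.

\begin{definition}
A \emph{centred Hermitian differential calculus} is an Hermitian first order differential structure such that
\begin{enumerate}[noitemsep]
\item $\Om$ is centred;
\item the map $\omega\ox\eta\mapsto\omega\cdot\eta$ is $\sigma$-invariant;
\item $\sum_i\dee a_i\ox\dee b_i\in\operatorname{Im}\Psi$ whenever $\sum_ia_i\,\dee b_i=0$.
\end{enumerate}
\end{definition}

We fix such a calculus until the end of Section \ref{sec:LC}. The third condition says that the exterior derivative
\[
\dP\Big(\sum_ia_i\,\dee b_i\Big):=(1-\Psi)\sum_i\dee a_i\ox\dee b_i
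\]
is well defined. Directly from this formula and the Leibniz rule for $\dee$,
\begin{gather}
\dP(a\omega)=a\,\dP\omega+(1-\Psi)(\dee a\ox\omega),\qquad
\dP(\omega a)=(\dP\omega)a-(1-\Psi)(\omega\ox\dee a),\label{eq:d-leibniz}\\
\sigma\circ\dP=-\dP,\qquad \dagger\circ\dP=\dP\circ\dagger.\label{eq:d-symm}
\end{gather}

\subsection{Connections on differential forms}

A \emph{right connection} is a $\CC$-linear map $\nablar:\Om\to T^2_\dee$ with $\nablar(\omega a)=(\nablar\omega)a+\omega\ox\dee a$. Its conjugate $\nablal:=-\dagger\circ\nablar\circ\dagger$ then satisfies $\nablal(a\omega)=a\nablal\omega+\dee a\ox\omega$.

\begin{definition}
A right connection $\nablar$ is \emph{torsion-free} if $(1-\Psi)\circ\nablar=-\dP$, is a \emph{$\sigma$-$\dagger$-bimodule connection} if $\sigma\circ\nablar=\nablal$, and is \emph{Hermitian} if
\begin{equation}
\label{eq:hermitian}
(\nablal\omega)\cdot\eta+\omega\cdot\nablar\eta=\dee(\omega\cdot\eta)\qquad\text{for all }\omega,\eta\in\Om.
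\end{equation}
\end{definition}

Replacing $\omega$ by $\omega^\dagger$ turns \eqref{eq:hermitian} into $-\pairing{\nablar\omega}{\eta}+\pairing{\omega}{\nablar\eta}=\dee\pairing{\omega}{\eta}$, which is how the condition is written in \cite{FMR}.

\section{Central forms and symmetric frames}
\label{sec:central}

We first record how central forms can be moved around.

\begin{lemma}
\label{lem:central}
Let $x,y$ be central, $\omega\in\Om$ and $T\in T^2_\dee$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item We have $x\cdot\omega=\omega\cdot x$ and $x\cdot T=\sigma(T)\cdot x$. Hence $x\cdot T\cdot y=y\cdot\sigma(T)\cdot x$.
\item The element $x\cdot y$ commutes with every one-form, and $\dee(x\cdot y)$ is a central form.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first identity is $\sigma$-invariance of the dot product. For the second we may take $T=\omega\ox z$, and then $x\cdot T=(x\cdot\omega)z=z(\omega\cdot x)=\sigma(T)\cdot x$.

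(b) Put $c=x\cdot y$. For $a\in\A$ we have $ac=(xa)\cdot y=x\cdot(ay)=ca$. So $c$ commutes with the forms $za$, which span $\Om$. Applying $\dee$ to $ac=ca$ and cancelling $(\dee a)c=c\,\dee a$ leaves $a\,\dee c=(\dee c)a$.
\end{proof}

\begin{lemma}
\label{lem:frame}
There is a finite family $(u_i,v_i)$ of pairs of one-forms such that
\begin{enumerate}[label=\textup{(F\arabic*)},noitemsep]
\item $\omega=\sum_iu_i(v_i\cdot\omega)$ for all $\omega\in\Om$;
\item the family $(v_i,u_i)$ is a reordering of the family $(u_i,v_i)$;
\item for each $i$, at least one of $u_i$ and $v_i$ is central.
\end{enumerate}
We call any such family a \emph{symmetric frame}.
\end{lemma}

\begin{proof}
Choose central generators $x_1,\dots,x_n$ of the right module $\Om$. The resulting surjection $\A^n\to\Om$ splits, so by strong non-degeneracy there are one-forms $\rho_j$ with $\omega=\sum_jx_j(\rho_j\cdot\omega)$ for all $\omega$. For central $y,z$, Lemma \ref{lem:central} gives
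\[
\Big(\sum_j\rho_j(x_j\cdot y)\Big)\cdot z=\sum_j(y\cdot x_j)(\rho_j\cdot z)=y\cdot z.
\]
Since central forms generate, non-degeneracy yields $\sum_j\rho_j(x_j\cdot\omega)=\omega$ for central $\omega$, and then for all $\omega$ by right linearity. Now take the $2n$ pairs $\frac1{\sqrt2}(x_j,\rho_j)$ and $\frac1{\sqrt2}(\rho_j,x_j)$.
\end{proof}

The next lemma will be used twice. It concerns maps defined only on the centre.

\begin{lemma}
\label{lem:vanishing}
Let $D:\cZ(\Om)\to T^2_\dee$ be any map such that $(1-\Psi)\circ D=0$ and $x\cdot D(y)+y\cdot D(x)=0$ for all central $x,y$. Then $D=0$.
\end{lemma}

\begin{proof}
The expression $y\cdot D(x)\cdot z$ is antisymmetric in $x,y$ by hypothesis, and symmetric in $y,z$ by Lemma \ref{lem:central}(a). A cyclic permutation of $x,y,z$ therefore changes its sign, and as this permutation has order three, the expression vanishes. Since central forms generate, non-degeneracy gives $\omega\cdot D(x)=0$ for all $\omega$. By (F1), $D(x)=\sum_iu_i\ox(v_i\cdot D(x))=0$.
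\end{proof}

\section{The Levi-Civita connection}
\label{sec:LC}

\subsection{Reduction to central forms}

For a torsion-free connection, the other two conditions amount to a single identity in which $\dagger$ plays no role.

\begin{proposition}
\label{prop:reduction}
A torsion-free right connection $\nablar$ is an Hermitian $\sigma$-$\dagger$-bimodule connection if and only if
\begin{equation}
\label{eq:metric}
x\cdot\nablar y+y\cdot\nablar x=\dee(x\cdot y)\qquad\text{for all central }x,y.
\end{equation}
\end{proposition}

\begin{proof}
By the Leibniz rules, the difference of the two sides of \eqref{eq:hermitian} is left linear in $\omega$ and right linear in $\eta$, so \eqref{eq:hermitian} can be tested on central forms. If $\nablal=\sigma\circ\nablar$, then $(\nablal x)\cdot y=y\cdot\nablar x$ by Lemma \ref{lem:central}(a). Thus a $\sigma$-$\dagger$-bimodule connection is Hermitian exactly when \eqref{eq:metric} holds.

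It remains to show that \eqref{eq:metric} forces $\nablar$ to equal $\nabla':=\sigma\circ\nablal$. The map $\nabla'$ obeys the same two equations as $\nablar$. Indeed, \eqref{eq:d-symm} gives
\[
(1-\Psi)\circ\nabla'=\dagger\circ(1-\Psi)\circ\nablar\circ\dagger=-\dP,
\]
and \eqref{eq:dagger} gives $y\cdot\nabla'x=(\nablal x)\cdot y=-\big(y^\dagger\cdot\nablar(x^\dagger)\big)^\dagger$, whence
\[
x\cdot\nabla'y+y\cdot\nabla'x=-\big(\dee(y^\dagger\cdot x^\dagger)\big)^\dagger=\dee(x\cdot y).
\]
Fix $a\in\A$. Because $xa=ax$ and $\sigma(\dee a\ox x)=x\ox\dee a$, the terms containing $\dee a$ cancel in
\[
D(x):=\nablar(xa)-\nabla'(xa)=(\nablar x)a-a\nabla'x.
\]
The first expression shows that $(1-\Psi)\circ D=0$. The second, with Lemma \ref{lem:central}(b), shows that
\[
x\cdot D(y)+y\cdot D(x)=\dee(x\cdot y)\,a-a\,\dee(x\cdot y)=0.
\]
So $D=0$ by Lemma \ref{lem:vanishing}. The forms $xa$ span $\Om$, and therefore $\nablar=\nabla'$.
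\end{proof}

\subsection{Construction from the Lie derivative}

Imitating Cartan's formula, we define for arbitrary one-forms $\omega,\eta$
\[
L_\omega\eta:=\dee(\eta\cdot\omega)-2(\dP\eta)\cdot\omega\in\Om.
\]
For $a\in\A$ and central $x$ this satisfies
\begin{equation}
\label{eq:lie}
L_{\omega a}\eta=(L_\omega\eta)a+(\eta\cdot\omega)\,\dee a,\qquad
L_x(a\eta)=aL_x\eta+(x\cdot\dee a)\eta.
\end{equation}
The first rule is the Leibniz rule for $\dee$. For the second, put $T=\dee a\ox\eta$. By \eqref{eq:d-leibniz} and Lemma \ref{lem:central}(a),
\[
L_x(a\eta)-aL_x\eta=T\cdot x-(T-\sigma(T))\cdot x=x\cdot T.
\]

\begin{proposition}
\label{prop:construction}
For any symmetric frame $(u_i,v_i)$, the formula
\begin{equation}
\label{eq:formula}
\nablar\omega:=\Psi S(\omega)-\dP\omega,\qquad\text{where}\quad S(\omega):=\sum_iu_i\ox L_\omega v_i,
\end{equation}
defines a torsion-free right connection satisfying \eqref{eq:metric}.
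\end{proposition}

\begin{proof}
By \eqref{eq:lie} and (F1), $S(\omega a)=S(\omega)a+\omega\ox\dee a$. With \eqref{eq:d-leibniz} we get
\[
\nablar(\omega a)-(\nablar\omega)a=\Psi(\omega\ox\dee a)+(1-\Psi)(\omega\ox\dee a)=\omega\ox\dee a.
\]
So $\nablar$ is a right connection, and it is torsion-free because $(1-\Psi)\Psi=0$.

Let $x,y$ be central and put $c_i=u_i\cdot y=y\cdot u_i$. Both $c_i$ and $x\cdot\dee c_i$ commute with $v_i$. This is clear if $v_i$ is central; otherwise $u_i$ is central, and we apply Lemma \ref{lem:central}(b) to $u_i,y$ and then to $x,\dee c_i$. In particular $y=\sum_ic_iv_i$ by (F1) and (F2). Using \eqref{eq:lie} and then (F2),
\[
y\cdot S(x)=\sum_ic_iL_xv_i=L_xy-\sum_iv_i(x\cdot\dee c_i)=L_xy-\sum_iu_i\big(x\cdot\dee(v_i\cdot y)\big).
\]
Lemma \ref{lem:central}(a) gives $L_xy=\dee(x\cdot y)+2x\cdot\dP y$ and
\[
y\cdot\sigma S(x)=S(x)\cdot y=\sum_iu_i\big(y\cdot\dee(v_i\cdot x)-2\,y\cdot(\dP v_i)\cdot x\big).
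\]
Since $2\nablar x=S(x)+\sigma S(x)-2\dP x$, these identities add up to
\begin{align*}
2\,y\cdot\nablar x=\dee(x\cdot y)&+2\big(x\cdot\dP y-y\cdot\dP x\big)\\
&+\sum_iu_i\Big(y\cdot\dee(v_i\cdot x)-x\cdot\dee(v_i\cdot y)-2\,y\cdot(\dP v_i)\cdot x\Big).
\end{align*}
On the right, $\dee(x\cdot y)$ is symmetric in $x,y$ and the remainder is antisymmetric; for the last term this follows from Lemma \ref{lem:central}(a) and $\sigma\circ\dP=-\dP$. Symmetrising in $x,y$ gives \eqref{eq:metric}.
\end{proof}

\begin{remark}
On a manifold, $\sum_iu_i\ox v_i$ is the metric tensor dual to the dot product, and $2\Psi S(\omega)$ is its Lie derivative along the vector field dual to $\omega$. So \eqref{eq:formula} is the classical decomposition recalled in the introduction, with the sign of $\dP$ appropriate to right connections.
\end{remark}

\subsection{Existence and uniqueness}

We can now prove \cite[Theorem 4.24]{FMR}, including its explicit formula.

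\begin{theorem}
\label{thm:main}
Every centred Hermitian differential calculus has exactly one Hermitian torsion-free $\sigma$-$\dagger$-bimodule connection $\nablar^G$. It is given by \eqref{eq:formula} for any symmetric frame.

Moreover, let $(\omega_j,\eta_j)$ be any finite family of pairs of central forms which is permuted by $(\omega,\eta)\mapsto(\omega^\dagger,\eta^\dagger)$ and satisfies $\omega=\sum_j\omega_j\pairing{\eta_j}{\omega}=\sum_j\eta_j\pairing{\omega_j}{\omega}$ for all $\omega$. Then
\begin{equation}
\label{eq:FMR}
\nablar^G\omega=\frac12\sum_j\Big(\omega_j\ox\dee\pairing{\eta_j}{\omega}+\eta_j\ox\dee\pairing{\omega_j}{\omega}\Big)-\alphar\big((1+4PQ)W\big)(\omega),
\end{equation}
where $P=\Psi\ox1$, $Q=1\ox\Psi$ and $W=\frac12\sum_j\big(\dP\omega_j\ox\eta_j^\dagger+\dP\eta_j\ox\omega_j^\dagger\big)$.
\end{theorem}

\begin{proof}
Existence follows from Lemma \ref{lem:frame} and Propositions \ref{prop:reduction} and \ref{prop:construction}. Any two such connections are torsion-free and satisfy \eqref{eq:metric}, so their difference vanishes on central forms by Lemma \ref{lem:vanishing}. Being right linear, it is zero.

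Formula \eqref{eq:FMR} is a rearrangement of \eqref{eq:formula}. Let $(u_i,v_i)$ run through the pairs $\frac1{\sqrt2}(\omega_j,\eta_j^\dagger)$ and $\frac1{\sqrt2}(\eta_j,\omega_j^\dagger)$. This is a symmetric frame, with (F2) coming from $\dagger$-invariance. The first term of \eqref{eq:FMR} is $\nabla^0\omega:=\sum_iu_i\ox\dee(v_i\cdot\omega)$, and $W=\sum_i\dP u_i\ox v_i=\sum_i\dP v_i\ox u_i$. Since every $u_i$ is central,
\[
\sum_iu_i\ox\dP v_i=(\sigma\ox1)(1\ox\sigma)W=(2P-1)(2Q-1)W,
\]
and $P$ maps this tensor to $2PQW$ because $PW=0$. This gives the first identity below, and the second comes from applying $\dP$ to (F1):
\[
\Psi S(\omega)=\Psi\nabla^0\omega-4(PQW)\cdot\omega,\qquad
-\dP\omega=(1-\Psi)\nabla^0\omega-W\cdot\omega.
\]
Their sum is \eqref{eq:FMR}.
\end{proof}

\appendix
\section{A calculus without central generating pairs}
\label{sec:example}

In Lemma \ref{lem:frame} one cannot require both members of every pair to be central. Thus \eqref{eq:formula} covers calculi for which no family $(\omega_j,\eta_j)$ as in \eqref{eq:FMR} exists.

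\begin{example}
\label{eg:no-pairs}
Let $t$ be the coordinate on $\CC\setminus\{0\}$, and consider the $*$-algebra of matrix functions
\[
\B=\begin{pmatrix}\CC[t^{\pm1},\bar t\,]&\CC[t^{\pm1},\bar t^{\,\pm1}]\\0&\CC[t,\bar t^{\,\pm1}]\end{pmatrix},
\qquad
\begin{pmatrix}f&h\\0&k\end{pmatrix}^*=\begin{pmatrix}\bar k&\bar h\\0&\bar f\end{pmatrix}.
\]
Let $\A$ and $\Om$ be the even and odd parts of $\B$ under $t\mapsto-t$. Put $\omega^\dagger=\omega^*$ and $\pairing{\omega}{\eta}=\omega^*\eta$, and let $\dee=\partial_t-\partial_{\bar t}$ act entrywise, so that $\dee(a^*)=-(\dee a)^\dagger$.

The odd element $w=\operatorname{diag}(t,\bar t\,)$ is invertible in $\B$, so $\Om=w\A$ is free of rank one. A right linear map $\phi:\Om\to\A$ is left multiplication by a unique odd element, namely $\phi(w)w^{-1}$, so the inner product is strongly non-degenerate. The matrix units $e_{11},e_{12},e_{22}$ lie in $\A$, and $w=te_{11}+\bar te_{22}$. Hence the scalar matrices $t=\frac12\dee(t^2)$ and $\bar t=-\frac12\dee(\bar t^{\,2})$ are central exact forms generating $\Om$. They commute with each other, and multiplication identifies $T^2_\dee$ with $\A$, so $\sigma=\Psi=1$. We therefore have a centred Hermitian differential calculus.

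A central form commutes with $e_{11}$ and $e_{12}$, so it is a scalar matrix. Its entry is an odd element of
\[
\CC[t^{\pm1},\bar t\,]\cap\CC[t,\bar t^{\,\pm1}]=\CC[t,\bar t\,],
\]
and so is a polynomial with no constant term. If central forms $\omega_j,\eta_j$ satisfied $w=\sum_j\omega_j\pairing{\eta_j}{w}$, then $\sum_j\omega_j\eta_j^*=1$. This is impossible, since the left side has no constant term.
\end{example}

\end{document}
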